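# Power law distribution of examination marks: which exponents can prerequisites produce?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Campanha and Chavarette found that science marks follow a gradually truncated power law with exponent $1+\alpha$ between 1 and 2 in every group of students. They attributed this, without a derivation, to the dependence of each topic on earlier ones. We determine exactly which exponents in this range the mechanism can produce. Let a topic be learned with probability $e^{-u}$, where $u$ measures how adverse the conditions are. A function $\alpha(u)$ arises from some system of prerequisites if and only if $\alpha(u)/u$ is nondecreasing and an explicit three-point inequality holds. If the cutoff is common to all groups, that inequality is replaced by concavity of $\alpha$. If the cutoff lies at full marks, $\alpha$ must be proportional to $u$. In each case one tree of topics serves all groups at once. The main tool is a new moment inequality, valid without error terms for examinations of any size.

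## I. Introduction

Power laws in examination marks were reported for the entrance examination of Universidade Estadual Paulista [1]. Gupta, Campanha and Chavarette [2] then divided the candidates by period of study, type of school and family income. Every group showed a power law in the sciences, with an exponent that depended on the group, and a nearly normal distribution in the humanities. They proposed that the cause is the need to know earlier topics before understanding a new one. Later work [3] added another examination and another fitting formula, but the explanation remained verbal.

Prerequisites are a standard ingredient of knowledge spaces [4] and cognitive diagnosis [5]. Particular structures are known to give power laws with variable exponents, for example randomly stopped exponential growth [6] and percolation on hierarchical networks [7]. For directed polymers, the analogous moment exponent is continuous and strictly monotone in the temperature [8]. The closest general restriction known to us compares two success probabilities: for an increasing event $E$, the ratio $\ln P_p(E)/\ln p$ does not increase with $p$ [9, Theorem 2.38]. We know of no classification of the possible exponents, even for percolation on trees.

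Here we give this classification for the whole range $1\le 1+\alpha<2$ found in [2]. The known two-point restriction turns out not to be enough. Prerequisites impose a further inequality among three groups, and nothing else. This shows that the mechanism of [2] can produce the observed kind of tail, and it also gives predictions by which the mechanism could be refuted.

## II. Analysis

### The model

The distribution fitted in [2] behaves as

$$P(x)\propto x^{-(1+\alpha)} \tag{1}$$

from above the most probable mark up to a cutoff $x_c$, beyond which it falls faster than any power. The fitted cutoffs are near 80 in all groups for which one is given.

Consider a countable set of topics, where topic $z$ has difficulty $h_z>0$. A student in condition $u>0$ succeeds at topic $z$ with probability $e^{-uh_z}$, independently for different topics. Let $\omega$ be the set of successes and $\mu_u$ its law.

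An *examination* is a countable list of questions. Question $j$ is worth $c_j>0$ marks and requires a finite set $A_j$, consisting of the topics it tests and all their prerequisites. The mark is

$$S(\omega)=\sum_j c_j\,\mathbf 1\{A_j\subset\omega\}. \tag{2}$$

Write $h(A)=\sum_{z\in A}h_z$, $\bar x(u)=E_uS$ and $\|S\|_{\theta,u}=(E_uS^\theta)^{1/\theta}$.

In a *tree examination* the topics form a locally finite rooted tree and all have difficulty 1. A topic is *mastered* if the student succeeds at it and at all its ancestors, and each mastered topic earns one mark. Thus $S$ is the size of the root cluster in site percolation with $p=e^{-u}$.

Let $U\subset(0,\infty)$ be any nonempty set of conditions, and let $\alpha:U\to[0,1)$. An examination *has exponent $\alpha$ on $U$* if, for every $u\in U$,

$$P_u(S\ge x)=x^{-\alpha(u)+o(1)}\qquad(x\to\infty).$$

A family of finite examinations $S_X$ *has exponent $\alpha$ and common cutoff $X$* if, for every $u\in U$, as $X\to\infty$,

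$$P_u(S_X\ge X^y)=X^{-\alpha(u)y+o(1)}\quad(0<y<1),\qquad E_uS_X^k\le X^{k+o(1)}\quad(k=1,2,\dots). \tag{3}$$

The law of [2] has these properties when the position and width of its cutoff are of order $X$ and its other parameters are fixed.

### Results

**Theorem 1.** Let $0<u_1<u_2<u_3$.

(a) For $\theta>0$ we have $\|S\|_{\theta u_2/u_1,\,u_2}\le\|S\|_{\theta,u_1}$. The same holds for every nonnegative increasing function of finitely many topics.

(b) Put $a=u_3-u_2$ and $b=u_2-u_1$. For $\theta_1,\theta_3\in(0,1]$, define $w$ and $\theta_2$ by

$$w=\frac{a}{a+b\theta_3},\qquad \frac{u_2}{\theta_2}=w\,\frac{u_1}{\theta_1}+(1-w)\,\frac{u_3}{\theta_3}.$$

Then every examination satisfies

$$\|S\|_{\theta_2,u_2}\le\|S\|_{\theta_1,u_1}^{\,w}\;\|S\|_{\theta_3,u_3}^{\,1-w}, \tag{4}$$

with equality if there is only one question.

Part (a) is a moment form of the known restriction [9]. Part (b) is the new ingredient.

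Put $g(u)=\alpha(u)/u$ and consider two conditions.

**(I)** $g$ is nondecreasing on $U$.

**(II)** Whenever $u_1<u_2<u_3$ lie in $U$ and $\alpha(u_1)>0$,

$$\alpha(u_3)\le g(u_2)\,u_3+\frac{u_3-u_2}{u_2-u_1}\left(\frac{g(u_2)}{g(u_1)}-1\right).$$

**Theorem 2.** Some examination has exponent $\alpha$ on $U$ if and only if (I) and (II) hold. In that case a tree examination has exponent $\alpha$. There is also an examination whose mark has, for every $u\in U$ with $\alpha(u)>0$, a density on $(0,\infty)$ equal to $x^{-(1+\alpha(u))+o(1)}$ as $x\to\infty$.

**Theorem 3.** (a) Some family has exponent $\alpha$ and common cutoff $X$ on $U$ if and only if (I) holds and $\alpha$ is concave on $U$.

(b) Such a family exists with full marks $T=\sum_jc_j=X^{1+o(1)}$ if and only if $\alpha(u)=cu$ on $U$ for a constant $c$.

In both parts tree examinations suffice.

*Table 1. Possible exponents.*

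| Extent of the power law | Necessary and sufficient condition |
|---|---|
| No cutoff | (I) and (II) |
| Cutoff common to all groups | (I) and $\alpha$ concave |
| Cutoff at full marks | $\alpha(u)=cu$ |

### Proof of Theorem 1

By monotone convergence we may assume that there are finitely many topics and questions, and at least one question. Let $D(\cdot\|\cdot)$ denote relative entropy. We use its convexity, chain rule and data processing inequality, and the Gibbs principle

$$\ln E_uS^\theta\ \ge\ \theta E_\nu\ln S-D(\nu\|\mu_u). \tag{5}$$

This holds for every law $\nu$ on $\{S>0\}$, with equality for $\nu\propto S^\theta\mu_u$. Deriving norm inequalities from the contraction of entropy is an established method [10,11].

Put $r=u_1/u_2$. *Sprinkling* turns each failure into a success, independently, with the probability that carries $\mu_{u_2}$ to $\mu_{u_1}$. The first lemma is a strong data processing inequality in the sense of [10]. We claim no novelty for it and include a proof for completeness.

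**Lemma 1.** If sprinkling carries $\nu$ to $\nu'$, then $D(\nu'\|\mu_{u_1})\le rD(\nu\|\mu_{u_2})$.

*Proof.* First take one topic, of difficulty $h$. Put $\ell=u_2h$, $\ell'=u_1h$, $\varepsilon=1-e^{-\ell}$ and $\varepsilon'=1-e^{-\ell'}$. If failure has probability $\varepsilon y$ under $\nu$, it has probability $\varepsilon'y$ under $\nu'$. The two relative entropies are $\psi_\varepsilon(y)$ and $\psi_{\varepsilon'}(y)$, where

$$\psi_\varepsilon(y)=\varepsilon y\ln y+(1-\varepsilon y)\ln\frac{1-\varepsilon y}{1-\varepsilon}.$$

We must show that $H=\psi_\varepsilon/\ell-\psi_{\varepsilon'}/\ell'$ is nonnegative on $[0,1/\varepsilon]$. We have $H(0)=H(1)=H'(1)=0$.

Since $\psi_\varepsilon''=\varepsilon/[y(1-\varepsilon y)]$, the sign of $H''$ is that of
$$\varepsilon\ell'-\varepsilon'\ell+\varepsilon\varepsilon'(\ell-\ell')y,$$
which increases with $y$. Also $H''(1)=(e^\ell-1)/\ell-(e^{\ell'}-1)/\ell'>0$. So there is $y_0\in[0,1)$ such that $H$ is concave on $[0,y_0]$ and convex on $[y_0,1/\varepsilon]$. On the second interval $H\ge0$, because $H(1)=H'(1)=0$. On the first interval $H\ge0$, because this holds at both ends.

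For several topics, order them and expand $D(\nu'\|\mu_{u_1})$ by the chain rule. The law of the $i$th output given the earlier outputs is an average of its laws given the earlier inputs. By convexity, conditioning on the inputs instead can only increase the $i$th term. Now apply the one-topic bound and the chain rule for $\nu$. ∎

For part (a), take $\nu\propto S^{\theta/r}\mu_{u_2}$. Sprinkling does not decrease $S$, so (5) and Lemma 1 give

$$\ln E_{u_1}S^\theta\ge\theta E_\nu\ln S-rD(\nu\|\mu_{u_2})=r\ln E_{u_2}S^{\theta/r}.$$

Only the monotonicity of $S$ was used.

For part (b) we also follow one correctly answered question. Let $\mu_u^j$ be $\mu_u$ conditioned on $A_j\subset\omega$. Given a random question $J$ with law $\pi$, and a random set $\eta\supset A_J$, define

$$n=E\,h(A_J),\qquad W=E\ln\frac{c_J}{\pi_J},$$

$$D_u=D(\text{law of }\eta\,\|\,\mu_u),\qquad K_u=\sum_j\pi_j\,D(\text{law of }\eta\text{ given }J=j\,\|\,\mu_u^j).$$

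**Lemma 2.** For $0<\theta\le1$,

$$\ln E_uS^\theta\ge\theta\,(W-un-K_u)-(1-\theta)D_u. \tag{6}$$

Equality holds if $\eta$ has law proportional to $S^\theta\mu_u$ and $P(J=j\mid\eta)=c_j\mathbf 1\{A_j\subset\eta\}/S(\eta)$.

*Proof.* The relative entropy of $P(\cdot\mid\eta)$ with respect to the law $c_j\mathbf 1\{A_j\subset\eta\}/S(\eta)$ is nonnegative. Therefore

$$E\ln S(\eta)\ge E\ln\frac{c_J}{P(J\mid\eta)}=W-un-K_u+D_u.$$

The last step uses Bayes' rule and $\mu_u(\eta)=e^{-uh(A_J)}\mu_u^J(\eta)$. Insert this in (5). For the stated pair both inequalities are equalities. ∎

Since $au_1+bu_3=(a+b)u_2$, we have $\theta_2\le1$. Let $(J,\omega)$ be the pair giving equality at $(\theta_2,u_2)$. For this pair write $D=D_{u_2}$, $K=K_{u_2}$ and $R=W-u_2n-K$. Then

$$\ln\|S\|_{\theta_2,u_2}=R-(1/\theta_2-1)D. \tag{7}$$

We change $\omega$ in two ways. Both leave $J$, and hence $W$ and $n$, unchanged.

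*Better conditions.* Obtain $\eta$ from $\omega$ by sprinkling. This carries $\mu^j_{u_2}$ to $\mu^j_{u_1}$, so the new pair has $K_{u_1}\le K$ by data processing. It has $D_{u_1}\le rD$ by Lemma 1. Thus (6) gives

$$\ln\|S\|_{\theta_1,u_1}\ge R+bn-(1/\theta_1-1)\,rD. \tag{8}$$

*Worse conditions.* Obtain $\eta$ by keeping all of $A_J$, and keeping each other $z\in\omega$ independently with probability $e^{-ah_z}$. Given $J=j$, this carries $\mu^j_{u_2}$ to $\mu^j_{u_3}$, so $K_{u_3}\le K$.

Compare this with ordinary thinning, which does not protect $A_J$ and carries $\mu_{u_2}$ to $\mu_{u_3}$. Given $(J,\omega)$, our rule is ordinary thinning conditioned on an event of probability $e^{-ah(A_J)}$. Its relative entropy with respect to ordinary thinning is therefore $ah(A_J)$. Averaging over $J$ by convexity, then applying the chain rule to $(\omega,\eta)$ and discarding $\omega$, we get $D_{u_3}\le D+an$. Thus (6) gives

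$$\theta_3\ln\|S\|_{\theta_3,u_3}\ge\theta_3R-an-(1-\theta_3)D. \tag{9}$$

Add $a$ times (8) to $b$ times (9). The terms in $n$ cancel. The definition of $\theta_2$, together with $a(1-r)=ab/u_2$, gives

$$ar\,(1/\theta_1-1)+b(1-\theta_3)=(a+b\theta_3)(1/\theta_2-1).$$

So the right side of the sum is $a+b\theta_3$ times (7). Dividing by $a+b\theta_3$ proves (4). For one question, $\ln\|S\|_{\theta,u}=\ln c_1-h(A_1)u/\theta$, which gives equality. ∎

### Construction of the trees

For a triple $(s,\gamma,\lambda)$ of nonnegative numbers, define

$$\varphi(u)=\begin{cases}\gamma u+\lambda(u-s),&u\ge s,\\[2pt] \gamma u/[1+\lambda(s-u)],&u\le s.\end{cases}$$

**Lemma 3.** Let $\alpha:U\to[0,1)$ be nondecreasing. Suppose that for every finite $F\subset U$ and every $v\in F$ there is a triple with $s\le v$, $\varphi(v)=\alpha(v)$ and $\varphi\ge\alpha$ on $F$. Then some tree examination has exponent $\alpha$ on $U$. If the triples can always be chosen with $s\le\inf U$, then a family of finite subtrees satisfies (3).

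*Proof.* Choose a countable dense subset of $U$ that contains the discontinuities of $\alpha$ and the points of $U$ isolated on at least one side. Every other $u\in U$ is approached from both sides by points of this subset, along which $\alpha$ tends to $\alpha(u)$. Since $P_u(S\ge x)$ is nonincreasing in $u$, it is enough to prove the tail estimates on this subset. Enumerate it, and let $F_k$ consist of its first $k$ points, or of all its points if there are fewer.

*The blocks.* Start from an infinite chain $o_1,o_2,\dots$ with root $o_1$. For an integer $t\ge1$ and a triple with entries at most $\sqrt t$, put

$$m=\lceil\gamma t+\sqrt t\,\rceil,\quad d=\lceil\lambda t\rceil,\quad M=\lceil e^t\rceil,\quad N_i=2^{\lfloor si/\ln2\rfloor}.$$

Note that $e^{si}/2<N_i\le e^{si}$. A *block* is grown from $o_m$, which is its level 0. For $1\le i\le d$, each topic of level $i-1$ receives $N_i/N_{i-1}$ new children. Each topic of level $d$ then receives $M$ leaves.

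Fix a triple for every pair $(F_k,v)$ with $v\in F_k$. Let $k(t)\le t$ tend to infinity so slowly that, for all large $t$, the triples of $F_{k(t)}$ have entries at most $\sqrt t$. For each such $t$ and each $v\in F_{k(t)}$, grow one block. The tree is locally finite because $m\ge\sqrt t$.

In a given block, let $Y$ count the topics of levels $0,\dots,d$ that would be mastered if $o_m$ were mastered. Let $Z$ count those of level $d$. The marks $G$ earned in the block satisfy

$$G\le\mathbf 1\{o_m\text{ mastered}\}\,(Y+MZ),$$

and

$$\tfrac12e^{(s-u)d}\le E_uZ\le e^{(s-u)d},\qquad E_uY\le(d+1)\,e^{\max(s-u,0)\,d}.$$

If $u\ge s$, a mastered topic has on average at most 2 mastered descendants in any given level up to $d$. We now use the usual moment arguments for trees [12,13]. Condition on $k$ given topics being counted by $Y$. Their ancestral paths contain at most $kd+1$ topics, and any further topic branches off from one of these. Hence

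$$E_uZ^2\le2(d+1)E_uZ,\qquad E_uY^{k+1}\le2(d+1)(kd+1)\,E_uY^k\qquad(u\ge s). \tag{10}$$

*Upper bound.* Let $u\in F_{k(t)}$ and $0<\theta<\alpha(u)$. If $u\le s$, Jensen's inequality and $\gamma u\ge\alpha(u)[1+\lambda(s-u)]$ give

$$E_uG^\theta\le e^{-um}\big[(d+1+M)e^{(s-u)d}\big]^\theta\le Ce^{-(\alpha(u)-\theta)t+\sqrt t},$$

with an absolute constant $C$. If $u\ge s$, use $Z^\theta\le Z$ and $\varphi(u)\ge\alpha(u)$ to get

$$E_uG^\theta\le e^{-um}\big[(d+1)^\theta+M^\theta e^{-(u-s)d}\big]\le(d+1)e^{-u\sqrt t}+2e^{-(\alpha(u)-\theta)t}.$$

There are at most $t$ blocks for each $t$, and $d\le t^{3/2}+1$, so these bounds are summable. The finitely many earlier blocks are finite, and the chain contributes a geometric variable. Since $x^\theta$ is subadditive, $E_uS^\theta<\infty$. Markov's inequality gives $P_u(S\ge x)\le x^{-\alpha(u)+o(1)}$. When $\alpha(u)=0$ this bound is trivial.

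*Lower bound.* Fix $v$ in the countable subset and take its block for large $t$. By (10) and the Cauchy–Schwarz inequality,

$$P_v(o_m\text{ mastered},\,Z\ge1)\ge\frac{e^{-vm-(v-s)d}}{4(d+1)}\ge e^{-\alpha(v)t-O(\sqrt t)}.$$

On this event, with conditional probability tending to 1, at least $e^{-v}M/2$ leaves are mastered. Taking $t=\lceil\ln(2x)+v\rceil$ gives $P_v(S\ge x)\ge x^{-\alpha(v)-o(1)}$.

*Cutoff.* Keep only the blocks with $t\le\ln X$, and the part of the chain that carries them. The upper bound persists. The lower bound at $x=X^y$ with $y<1$ uses a block that was kept.

Suppose that always $s\le\inf U$. By (10), for each $u\in U$, every fixed moment of $Y$ is bounded by a power of $\ln X$. So are the number of blocks and the length of the chain. Since $G\le(X+2)Y$, Minkowski's inequality gives the moment bounds in (3). ∎

### Proof of Theorem 2

*Necessity.* The moment $E_uS^\theta$ is finite for $0<\theta<\alpha(u)$ and infinite for $\theta>\alpha(u)$. Theorem 1(a) therefore gives (I).

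Suppose $\alpha(u_1)>0$, so that also $\alpha(u_3)>0$. Take $0<\theta_1<\alpha(u_1)$ and $0<\theta_3<\alpha(u_3)$. The right side of (4) is finite, so $\theta_2\le\alpha(u_2)$. This says

$$\frac{a+b\theta_3}{g(u_2)}\le\frac{au_1}{\theta_1}+bu_3.$$

Letting $\theta_1\to\alpha(u_1)$ and $\theta_3\to\alpha(u_3)$ gives (II).

*Sufficiency.* By (I), $\alpha$ is nondecreasing. Given $v\in F$, let $\lambda$ be the least nonnegative number such that

$$\alpha(u)\le g(v)u+\lambda(u-v)\qquad\text{for all }u\in F,\ u>v.$$

Take the triple $(v,g(v),\lambda)$. Then $\varphi(v)=\alpha(v)$, and $\varphi\ge\alpha$ at the points of $F$ to the right of $v$. If $u<v$ and $\alpha(u)>0$, then (I) and (II) give

$$\lambda\le\frac{g(v)/g(u)-1}{v-u},$$

which is exactly $\varphi(u)\ge\alpha(u)$. Lemma 3 now supplies the tree.

*The density.* Let $S$ be the mark of this tree and put $p=e^{-u}$. Add new topics of difficulty 1, and use disjoint sets of them to form three independent variables:

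- $V=\sum_{j\ge1}2^{-j}\xi_j$, where the $\xi_j$ are indicators of success;
- a copy $V'$ of $V$;
- $B=\sum_{j\ge1}2^{-j}B_j$, where $B_j$ counts the successes among $j^2$ topics.

Put $Q=V'+B$, so that $Q\le7$. Expanding the product shows that $SVQ$ has the form (2).

For $2^j\le|\zeta|\le2^{j+1}$ we have $|Ee^{i\zeta B}|\le\rho^{j^2}$, where $\rho=\max_{1\le y\le2}|1-p+pe^{iy}|<1$. So $B$ has a bounded continuous density, and hence $Q$ has one, which we call $f_Q$. Moreover, $P(B<y)>0$ for every $y>0$, and $V'$ gives positive probability to every subinterval of $[0,1]$. Therefore $f_Q>0$ on $(0,1]$.

The density of $SVQ$ on $(0,\infty)$ is $f(x)=E[f_Q(x/(SV))/(SV);\,S>0]$. It follows that, for positive constants $c$ and $C$,

$$\frac cx\,P_u(x\le SV\le2x)\le f(x)\le\frac Cx\,P_u(S\ge x/7).$$

Fix $\delta>0$. If $\alpha(u)>0$, then $P_u(2x\le S\le x^{1+\delta})=x^{-\alpha(u)+o(1)}$. For $S$ in this range, $[x/S,2x/S]$ contains a dyadic subinterval of $[0,1]$ of length at least $x^{-\delta}/4$. The variable $V$ falls in it with probability at least $\min(p,1-p)^{2+\delta\log_2x}$. Since $\delta$ is arbitrary, $f(x)=x^{-1-\alpha(u)+o(1)}$. ∎

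### Proof of Theorem 3

*Necessity.* Theorem 1(a), applied to the indicator of $\{S_X\ge X^y\}$, gives (I). Next we claim that

$$\bar x(u)=X^{1-\alpha(u)+o(1)}. \tag{11}$$

The lower bound follows from (3) by letting $y\to1$. For the upper bound, cut the range at the points $X^{i\delta}$. By (3), marks below $X^{1+\delta}$ contribute at most $X^{1-\alpha(u)+O(\delta)+o(1)}$. Larger marks contribute at most $X^{-(1+\delta)(k-1)}E_uS_X^k$, which is negligible for large $k$. This proves (11).

The function $\bar x(u)=\sum_jc_je^{-uh(A_j)}$ is log-convex, so (11) makes $\alpha$ concave. Jensen's inequality with weights $c_j/T$ also gives

$$\frac{\bar x(u_2)}{T}\ge\left(\frac{\bar x(u_1)}{T}\right)^{u_2/u_1}\qquad(u_1<u_2). \tag{12}$$

If $T=X^{1+o(1)}$, then (11) and (12) give $g(u_2)\le g(u_1)$. Together with (I), this makes $g$ constant.

*Sufficiency.* For part (a), given $v\in F$, let $\kappa$ be the least number such that $\kappa\ge g(v)$ and the line $L(u)=\alpha(v)+\kappa(u-v)$ is at least $\alpha$ at the points of $F$ to the right of $v$. For any $u\in U$ with $u<v$, condition (I) and concavity give

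$$\kappa\le\frac{\alpha(v)-\alpha(u)}{v-u}.$$

So $L(u)\ge\alpha(u)$ at these points too. In particular, $L\ge0$ on all of $U$.

If $\kappa=0$, use the triple $(0,0,0)$. Otherwise the zero $s=v-\alpha(v)/\kappa$ of $L$ satisfies $0\le s\le\inf U$, and the triple $(s,0,\kappa)$ has $\varphi=L$ on $U$. Lemma 3 applies in both cases.

For part (b), use the triple $(0,c,0)$ throughout. Every block then has $d=0$, and the truncated tree has $X^{1+o(1)}$ topics. ∎

### Comparison with the published means

Inequality (12) holds at every size. It bounds the disadvantage of one group relative to another without any knowledge of the curriculum:

$$\frac{u_2}{u_1}\ge\frac{\ln(\bar x(u_2)/T)}{\ln(\bar x(u_1)/T)}.$$

Equality holds when all questions have the same total difficulty $h(A_j)$. Table 2 evaluates the right side from the means printed in [2], assuming $T=100$.

*Table 2. Lower bounds on $u_2/u_1$.*

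| Groups compared | Physical sciences | Biological sciences | Humanities |
|---|---|---|---|
| Night and day | 1.76 | 1.83 | 1.37 |
| Public and private school | 1.80 | 1.84 | 1.41 |
| Low and high income | 1.55 | 1.48 | 1.33 |

Every science entry exceeds the humanities entry in its row. Suppose that the humanities questions are equally difficult and that $u_2/u_1$ is the same in all areas. Then no system of prerequisites in this model reproduces the science means. Either assumption may fail, in particular because the three areas have different candidates.

## III. Discussion

The theorems lead to three conclusions.

(i) Prerequisites alone can give a power law to all groups at once, with no tuning to a critical point. By (I), better conditions give a smaller exponent. This is the order found in all six comparisons of [2].

(ii) Two groups confine the exponent of a third, less favoured group to the interval between $g(u_2)u_3$ and the right side of (II). Every value below 1 in that interval occurs. On an open interval of conditions where $0<\alpha<1$, the exponent is locally Lipschitz. If $\alpha/u$ takes the same positive value twice, it keeps that value for all worse conditions in $U$.

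This rigidity comes from requiring *all* the prerequisites. To see this, take $c_1<c_2$ and $u_0>0$. For each $t$, award $e^t$ marks for either of two achievements:

- mastering the first $\lceil c_2t\rceil$ topics of a chain;
- mastering the first $\lceil c_1t\rceil$ topics and at least $e^{-u_0}t^2$ of $t^2$ further independent topics.

By Hoeffding's inequality, the exponent is $c_1u$ for $u<u_0$ and $c_2u$ for $u>u_0$. For small positive $c_1$ and $c_2$ this jump satisfies (I) and violates (II).

(iii) The heavy tail and the strong response to conditions reported in [2] are linked. By (11) and (I), two groups with a common cutoff satisfy

$$\bar x(u_1)/\bar x(u_2)\ge X^{\alpha(u_2)(1-u_1/u_2)+o(1)}.$$

For independent, equally weighted topics of difficulty 1, the ratio is only $e^{u_2-u_1}$, and the marks are binomial and hence nearly normal.

The results have limits. Theorems 2 and 3 concern exponents, so they fix neither the prefactors nor the shape of the cutoff, and the marks in [2] span less than two decades. We have given all students of a group the same $u$, whereas differences in overall ability are important in real data [14]. We do not claim that real curricula resemble our trees.

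Larger exponents, such as those fitted in [3], are only partly covered. Since $S^k$ again has the form (2), conditions (I) and (II) are necessary for $\alpha/k$ whenever $\alpha<k$ on $U$, for an integer $k$. We have not determined the exact condition in that range.

For a direct test of the mechanism we suggest the following.

**A)** Include some questions that have no prerequisites. Their success rates give the ratios of $u$ between groups, and only these ratios enter Theorem 1.

**B)** Compare at least three groups through (4). It involves only low moments of the marks and needs no fit of a tail.

**C)** Report the cutoff together with the full marks, since their relation determines which row of Table 1 is relevant.
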